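\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Bounds on the Categoricity of Computable Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every computably categorical abelian group is relatively $\Delta^0_5$-categorical, and each primary component of its torsion subgroup has Ulm length less than $\omega+\omega$. The index set of the computably categorical abelian groups is arithmetical.

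A computable abelian group has computable dimension $1$ or $\omega$, except possibly when some primary component is the direct sum of $\bbZ(p^\infty)^{(\omega)}$ and an unbounded direct sum of cyclic groups. In particular, Goncharov's conjecture holds for all reduced abelian groups.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Two computable presentations of the same structure need not be isomorphic by a computable map. The number of presentations up to computable isomorphism is the computable dimension of the structure, and a structure of dimension $1$ is called computably categorical. One would like to recognize this property from the algebra of the structure. The notions which do have a structural meaning are the relative ones. A structure is relatively $\Delta^0_\alpha$-categorical if every copy, computable or not, is reached by an isomorphism which is $\Delta^0_\alpha$ in that copy. This happens exactly when the orbits of tuples are effectively defined, over finitely many parameters, by infinitary $\Sigma_\alpha$ formulas (see \cite{AK}). In particular it bounds the Scott rank.

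For arbitrary structures, computable categoricity gives no such bound. Downey, Kach, Lempp, Lewis-Pye, Montalb\'an, and Turetsky \cite{DKLLMT} showed that for each computable ordinal $\alpha$ some computably categorical structure is not relatively $\Delta^0_\alpha$-categorical. They also showed that the index set of the computably categorical structures is $\Pi^1_1$-complete. Turetsky \cite{Tur} found a computably categorical structure of noncomputable Scott rank.

The problem of describing the computably categorical abelian groups goes back to Mal'cev \cite{Mal}. It was solved for torsion-free groups by Nurtazin \cite{Nur}, and for $p$-groups by Goncharov \cite{Gon80} and Smith \cite{Smi}. Groups of infinite rank are never computably categorical. Melnikov and Ng \cite{MN} showed that among torsion groups the index set is $\Pi^0_4$-complete, so that computable categoricity already differs there from relative $\Delta^0_1$-categoricity. What remains are the mixed groups of finite rank. For these, the recent preprint \cite{Cat} proves that a computably categorical group is relatively $\Delta^0_\alpha$-categorical for some computable ordinal $\alpha$. The ordinal obtained there depends on the group.

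\begin{question}\label{main question}
(\cite[Section 9]{Cat}) Can one computable ordinal $\alpha$ be chosen so that all computably categorical abelian groups are relatively $\Delta^0_\alpha$-categorical?

(Goncharov \cite{Gon81}) Must a computable abelian group have computable dimension $1$ or $\omega$?
\end{question}

Goncharov conjectured that the second answer is positive. This is known for groups of infinite rank, for torsion-free groups, and for torsion groups \cite{MN}. It is listed as open for mixed groups of finite rank in \cite{Cat}. This paper answers the first question with $\alpha=5$, and proves the conjecture outside of one explicit family of groups.

Section \ref{basics} fixes notation and replaces a group of finite rank by a sequence of $p$-groups, each carrying a homomorphism into $\bbZ(p^\infty)^r$. Section \ref{completions} develops the back-and-forth analysis of these objects. The heights which govern it are computed in an uncountable $p$-adic completion. By compactness, they can be tested through approximations in the countable group.

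Sections \ref{characters} and \ref{copies} contain the main argument. In a $p$-group one usually diagonalizes by raising the height of an element, as in \cite{Gon80} and \cite{Smi}. In a mixed group this may be impossible, because the elements of finite height can be tied to elements of infinite order. Heights will be lowered instead. Suppose that $c$ has infinite height but none of its $p$th roots does. Modulo $c$, these roots are elements of order $p$ whose heights are finite but arbitrarily large, and a computable character recognizes them. Adding such a root to an element destroys infinite height. It also disturbs the extension by $\gen{c}$, and no attempt will be made to undo this. Lemma \ref{same extension} shows that the disturbance does not affect the isomorphism type as long as it vanishes on the appropriate elements of infinite height.

Section \ref{main results} draws the conclusions. Let $T_p(G)$ denote the $p$-primary component of the torsion subgroup of $G$.

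\medskip
\noindent\textbf{Theorem \ref{ulm bound}.} \textit{If $G$ is a computable abelian group of finite computable dimension, then for each prime $p$, the group $p^\omega T_p(G)$ is divisible or has finite rank. In particular, $T_p(G)$ has Ulm length less than $\omega+\omega$.}

\medskip
\noindent\textbf{Theorem \ref{uniform bound}.} \textit{Every computable abelian group of finite computable dimension is relatively $\Delta^0_5$-categorical.}

\medskip
It follows that the index set of the computably categorical abelian groups is $\Pi^0_6$ (Corollary \ref{index set}). The same construction gives the following case of the conjecture.

\medskip
\noindent\textbf{Theorem \ref{dimension}.} \textit{Let $G$ be a computable abelian group. Suppose that for no prime $p$ is $T_p(G)$ the direct sum of $\bbZ(p^\infty)^{(\omega)}$ and an unbounded direct sum of cyclic groups. Then $G$ has computable dimension $1$ or $\omega$. In particular, this holds if $G$ is reduced.}

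\medskip
The conjecture is not settled here for the excluded groups. The numerical bounds are not claimed to be optimal: the least ordinal in Question \ref{main question} lies between $2$ and $5$, and the index set is $\Pi^0_4$-hard and $\Pi^0_6$.

\section{Basics}\label{basics}

All groups are abelian. Standard facts about them can be found in \cite{Fuc}. A computable group may have a computably enumerable (c.e.) domain. When the group is infinite, one can pass uniformly to a presentation with domain $\omega$.

\begin{definition}
Let $G$ be a computable group. Its \emph{computable dimension} is the number of its computable copies up to computable isomorphism. Its \emph{index set} $I(G)$ is the set of indices of its computable copies. $G$ is \emph{relatively $\Delta^0_n$-categorical} if for each copy $B$ of $G$, some isomorphism from $G$ to $B$ is $\Delta^0_n$ in the atomic diagram of $B$.
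\end{definition}

\begin{fact}\label{goncharov}
(Goncharov) (1) A computable abelian group of infinite torsion-free rank has infinite computable dimension.

(2) If two computable copies of a structure are $\Delta^0_2$-isomorphic but not computably isomorphic, then the structure has infinite computable dimension.
\end{fact}

\begin{proof}
For (1), see \cite{Gon80} and the discussion in \cite{Cat}. For (2), see \cite{Gon82}.
\end{proof}

\begin{fact}\label{hardness}
Suppose that, uniformly in a c.e.\ set $W$, one can build a computable group $G_W$ such that $G_W\cong G$ if and only if $W$ is coinfinite. Then $G$ has infinite computable dimension.
\end{fact}

\begin{proof}
Being coinfinite is $\Pi^0_3$-complete \cite{Soa}, so $I(G)$ is not $\Sigma^0_3$. If the dimension were finite, then $I(G)$ would consist of the indices of the groups computably isomorphic to one of finitely many fixed groups. This is a $\Sigma^0_3$ condition.
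\end{proof}

When a prime $p$ has been fixed, $C$ denotes $\bbZ(p^\infty)=\bbZ[1/p]/\bbZ=\bbQ_p/\bbZ_p$, where $\bbZ_p$ is the ring of $p$-adic integers. For a group $A$, let $A[q]=\{a : qa=0\}$, and let $A[\infty]=A$. The subgroups $p^\alpha A$ are defined by $p^{\alpha+1}A=p(p^\alpha A)$, with intersections at limits. Their eventual value is $p^\infty A$. The \emph{height} of $a$ is the largest $\alpha\le\infty$ with $a\in p^\alpha A$. The abbreviation $A^1=p^\omega A$ will be used throughout. The \emph{Ulm length} of $A$ is the least $\alpha$ with $p^\alpha A=p^\infty A$. A $p$-group $A$ has \emph{finite rank} if $A[p]$ is finite. It is then the direct sum of a finite group and finitely many copies of $C$.

\begin{definition}\label{labelled}
Fix $r\in\omega$. A \emph{labelled $p$-group} is a countable $p$-group $D$ together with a homomorphism $\chi:D\to C^r$. Embeddings and isomorphisms of labelled groups must preserve $\chi$. Let
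$$S_n(D)=(p^n\ker\chi)[p].$$
\end{definition}

Let $G$ have finite torsion-free rank $r$. A \emph{basis} of $G$ is a maximal independent tuple. Let $F\cong\bbZ^r$ be the subgroup generated by a basis. The identification of $F$ with $\bbZ^r$ extends uniquely to a homomorphism $\nu:G\to\bbQ^r$. This induces $\chi:G/F\to\bbQ^r/\bbZ^r$, and $g\mapsto(g+F,\nu(g))$ is an isomorphism of $G$ onto
$$\{(d,v)\in G/F\times\bbQ^r : \chi(d)=v+\bbZ^r\}.$$
The $p$-primary component $D_p$ of $G/F$ is a labelled $p$-group, and the kernel of its labelling is isomorphic to $T_p(G)$. Call $D_p$ the \emph{$p$-part} of $G$ for the given basis.

The sequence of $p$-parts is uniformly computable from $G$ and the basis. Conversely, the displayed formula \emph{assembles} any uniformly computable sequence of labelled $p$-groups into a computable group with these $p$-parts. A sequence of isomorphisms between the $p$-parts of two groups computes an isomorphism between the groups.

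\section{Completions and Heights}\label{completions}

In this section $(D,\chi)$ is a labelled $p$-group and $T=\ker\chi$.

\begin{definition}
The \emph{completion} of $D$ is the $\bbZ_p$-module
$$M=\{(d,v)\in D\times\bbQ_p^r : \chi(d)=v+\bbZ_p^r\}.$$
For a finite subgroup $P\le D$, let $\hat P=\{(d,v)\in M : d\in P\}$. Let $L=\{0\}\times\bbZ_p^r$.
\end{definition}

Thus $M/L=D$, and each $\hat P$ is finitely generated. The torsion submodule of $M$ is $T\times\{0\}$, which will be identified with $T$. Since $M/T$ is torsion-free, $T\cap p^\alpha M=p^\alpha T$ for all $\alpha$.

\begin{fact}\label{nice}
Let $S$ be a finitely generated submodule of $M$. Every coset of $S$ contains an element of maximal height, and $(M/S)^1=(M^1+S)/S$. Moreover, $D^1/T^1$ has finite rank.
\end{fact}

\begin{proof}
$S$ is compact and its submodules are closed. The sets $\{s\in S : m+s\in p^\alpha M\}$ decrease with $\alpha$, and each is empty or a coset of a submodule. If they are nonempty for all $\alpha$ below a limit ordinal, then by compactness they are nonempty at that limit. This gives the first two assertions.

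In particular $D^1\cong M^1/(M^1\cap L)$. The second coordinate embeds $D^1/T^1$ into the torsion subgroup of $\bbQ_p^r/(M^1\cap L)$, which has rank at most $r$.
\end{proof}

An element of maximal height in its coset is called \emph{proper} over $S$. Now let $(D',\chi')$ be a second labelled $p$-group, with completion $M'$ and kernel $T'$.

\begin{definition}
A label-preserving isomorphism $h:P\to P'$ between finite subgroups of $D$ and $D'$ is \emph{good} if the map $\hat h:\hat P\to\hat P'$ given by $\hat h(d,v)=(h(d),v)$ preserves heights, as computed in $M$ and $M'$.
\end{definition}

The next fact is the Kaplansky--Mackey form of Ulm's theorem (\cite{KM}, \cite{Rot}). The proof is included since the modules here need not be reduced.

\begin{fact}\label{extension}
Suppose $T\cong T'$. If $h:P\to P'$ is good and $b\in D\setminus P$ satisfies $pb\in P$, then $h$ has a good extension to $P+\gen{b}$. Consequently, the good maps are exactly the finite restrictions of isomorphisms from $D$ to $D'$.
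\end{fact}

\begin{proof}
Let $S=\hat P$ and $S'=\hat P'$. Choose $m\in M$ which projects into $b+P$ and is proper over $S$, and let $\alpha$ be its height. It suffices to find $m'\notin S'$ of height $\alpha$ which is proper over $S'$ and satisfies $pm'=\hat h(pm)$. Indeed, $m$ and $m'$ then have the same second coordinate. Also, for $p\nmid k$ and $s\in S$, the height of $km+s$ is the minimum of $\alpha$ and the height of $s$, and likewise for $m'$.

Begin with any $m'\in p^\alpha M'$ such that $pm'=\hat h(pm)$.

Suppose $\alpha=\infty$. If $m'\notin S'$, there is nothing more to do. Otherwise $m-\hat h^{-1}(m')$ belongs to $(p^\infty T)[p]\setminus S$. The spaces $(p^\infty T)[p]$ and $(p^\infty T')[p]$ have the same dimension, and they meet $S$ and $S'$ in finite subspaces of the same size. So there is $z'\in(p^\infty T')[p]\setminus S'$, and $m'+z'$ is as required.

Suppose $\alpha<\infty$. If $m'\notin S'+p^{\alpha+1}M'$, there is nothing more to do. Otherwise write $m'=\hat h(s)+y'$ with $s\in S\cap p^\alpha M$ and $y'\in p^{\alpha+1}M'$. Then $\hat h(p(m-s))=py'$, so $p(m-s)=py$ for some $y\in p^{\alpha+1}M$. Hence $m-s-y$ is an element of $(p^\alpha T)[p]$ outside $S+p^{\alpha+1}M$. In the Ulm space $(p^\alpha T)[p]/(p^{\alpha+1}T)[p]$, the classes of elements of $S+p^{\alpha+1}M$ form a subspace isomorphic to
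$$\{s\in S\cap p^\alpha M : ps\in p^{\alpha+2}M\}\,/\,(S\cap p^{\alpha+1}M).$$
This subspace is finite and proper, and $\hat h$ shows that its counterpart for $M'$ has the same size. The two Ulm spaces have the same dimension. So some $z'\in(p^\alpha T')[p]$ lies outside $S'+p^{\alpha+1}M'$, and $m'+z'$ is as required.

The last assertion follows by a back-and-forth argument.
\end{proof}

\begin{lemma}\label{good is arithmetical}
Suppose that each of $T^1$ and $(T')^1$ is divisible or has finite rank. Then being good is a $\Pi^0_4$ property of $h$, uniformly in $p$ and in presentations of $D$ and $D'$.
\end{lemma}

\begin{proof}
First, $p^{\omega+\omega}M$ is divisible. To see this, take $k_0$ such that $(p^{\omega+k}T)[p]$ is constant for $k\ge k_0$. Given $m\in p^{\omega+\omega}M$, choose $m_k\in p^{\omega+k}M$ with $pm_k=m$. For $k\geq k_0$, one has $m_{k_0}-m_k\in(p^{\omega+k_0}T)[p]=(p^{\omega+k}T)[p]$. Thus $m_{k_0}\in p^{\omega+\omega}M$. The same holds for $M'$, so only the subgroups $p^\alpha M$ with $\alpha<\omega+\omega$ need to be compared.

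A \emph{ball} is a set $\beta=v+p^j\bbZ_p^r$ with $v\in\bbZ[1/p]^r$ and $j\in\bbZ$. Let $\Theta(\alpha,d,\beta)$ assert that $(d,v)\in p^\alpha M$ for some $v\in\beta$. For fixed $\alpha$ and $d$, the set of $v$ with $(d,v)\in p^\alpha M$ is closed, so it is determined by the balls which it meets. Therefore a label-preserving isomorphism $h$ is good if and only if
$$\Theta(\alpha,d,\beta)\Leftrightarrow\Theta'(\alpha,h(d),\beta)$$
for all $\alpha<\omega+\omega$, all $d\in P$, and all balls $\beta$, where $\Theta'$ is defined in $M'$.

For finite $n$, $\Theta(n,d,\beta)$ says that there is $e\in D$ with $p^ne=d$ such that the coset $\chi(e)$ of $\bbZ_p^r$ meets $p^{-n}\beta$. This is $\Sigma^0_1$. Since $\beta$ is compact, $\Theta(\omega,d,\beta)$ holds if and only if $\Theta(n,d,\beta)$ holds for all $n$. This is $\Pi^0_2$. Finally, $\Theta(\omega+k,d,\beta)$ says that $\Theta(\omega,e,p^{-k}\beta)$ holds for some $e$ with $p^ke=d$. This is $\Sigma^0_3$. So the criterion is $\Pi^0_4$.
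\end{proof}

\begin{lemma}\label{limit categorical}
Let $D$ and $D'$ be isomorphic computable labelled $p$-groups. If $D^1$ is finite, or if the sequence $S_n(D)$ is eventually constant, then they are $\Delta^0_2$-isomorphic.
\end{lemma}

\begin{proof}
Start with a good map. If $D^1$ is finite, take one whose domain is $D^1$. By symmetry, it is enough to show how $\emptyset'$ extends a good map $h:P\to P'$ to a given $b\notin P$ with $pb\in P$.

Suppose $D^1\subseteq P$. Using $\emptyset'$, find the largest $n$ such that $b+P$ meets $p^nD$. After changing $b$ within its coset, find $d$ with $p^nd=b$. Search for $d'\in D'$ such that
$$\chi'(d')=\chi(d),\qquad p^{n+1}d'=h(pb),\qquad p^nd'\notin P'+p^{n+1}D'.$$
Such a $d'$ exists because $h$ extends to an isomorphism. For $v\in\chi(d)$, the elements $p^n(d,v)$ and $p^n(d',v)$ have height $n$ and are proper over $\hat P$ and $\hat P'$. As in Fact \ref{extension}, $b\mapsto p^nd'$ defines a good extension.

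Suppose instead that $S_n(D)=S_N(D)$ for all $n\ge N$. Then $p^NT$ is divisible. If $b\notin P+p^ND$, proceed as before. Otherwise use $n=N$, and weaken the third condition to $p^Nd'\notin P'$. If $g$ is an isomorphism extending $h$, then $g(b)-p^Nd'\in S_N(D')$, so this element has height $\infty$. Hence $b\mapsto p^Nd'$ preserves heights just as $g$ does.
\end{proof}

\section{Characters}\label{characters}

In this section $(X,\chi)$ is a labelled $p$-group. A \emph{character} is a homomorphism into $C$. Since $C$ is divisible, a character of a subgroup extends to the whole group. If the group is computable and the subgroup is finite, the extension can be computed one element at a time.

\begin{definition}
For a character $\eta$ of $X$, let $Y_n(\eta)=\{y\in S_n(X) : \eta(y)\neq0\}$. The character is \emph{dense} if every $Y_n(\eta)$ is infinite. For $q=p^k$ with $k\geq 1$, let
$$X(\eta,q)=\{(x,t)\in X\times C : \eta(x)=qt\},$$
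labelled by $(x,t)\mapsto\chi(x)$. This is an extension of $X$ by a cyclic group of order $q$.
\end{definition}

If $\eta$ vanishes on $X^1[p]$, then the sets $Y_n(\eta)$ decrease and have empty intersection. So in this case $\eta$ is dense as soon as all of them are nonempty.

\begin{lemma}\label{move}
Suppose $X$ is computable and $\eta$ is a computable dense character. Let $f:B\to X$ be an embedding of a finite group, $P\le B$, $t\in B\setminus P$ with $pt\in P$, and $0\neq j\in C[p]$. Then one can effectively find an embedding $f':B\to X$ such that
$$f'\upharpoonright P=f\upharpoonright P,\qquad \chi f'=\chi f,\qquad \eta f'(t)=\eta f(t)+j,\qquad f(t)\notin f'(B).$$
\end{lemma}

\begin{proof}
Let $p^nB=0$. Choose a homomorphism $\lambda:B\to\bbZ/p^n\bbZ$ which vanishes on $P$ and has $\lambda(t)=p^{n-1}$. Search for $w\in\ker\chi$ such that $y=p^{n-1}w$ satisfies $py=0$, $\eta(y)=j$, and $y\notin f(B)$. It exists by density. Then $\gen{w}\cap f(B)=0$, and $f'(b)=f(b)+\lambda(b)w$ has the required properties.
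\end{proof}

\begin{lemma}\label{same extension}
If $\eta$ and $\eta'$ are dense characters of $X$ which agree on $X^1[q]$, then $X(\eta,q)$ and $X(\eta',q)$ are isomorphic as labelled groups.
\end{lemma}

\begin{proof}
The rule $qx\mapsto\eta'(x)-\eta(x)$, for $x\in X^1$, is a well-defined character of $qX^1$. Extend it to a character $\mu$ of $X$. The character $\eta+q\mu$ agrees with $\eta$ on $X[p]$, so it is dense, and it agrees with $\eta'$ on $X^1$. The map $(x,t)\mapsto(x,t+\mu(x))$ is an isomorphism from $X(\eta,q)$ to $X(\eta+q\mu,q)$. So one may assume that $\eta$ and $\eta'$ agree on all of $X^1$. Let $\Gamma$ be the group of automorphisms of $(X,\chi)$ which fix $X^1$ pointwise.

Claim: Let $P\le P'$ be finite subgroups of $X$, and let $\zeta,\zeta'$ be dense characters agreeing on $X^1+P$. Then some $\sigma\in\Gamma$ fixes $P$ pointwise and satisfies $\zeta\sigma=\zeta'$ on $P'$.

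Choose $n\ge1$ with $P'\cap p^nX\subseteq X^1$. There is a character $\lambda$ of $X$ which vanishes on $p^nX$ and agrees with $\zeta'-\zeta$ on $P'$. Its values lie in $C[p^n]$. Take $u\in\ker\chi$ with $p^{2n}u\in Y_{2n}(\zeta)$, and let $w=p^{n+1}u$. Then $w$ has order $p^n$, and $\zeta$ maps $\gen{w}$ isomorphically onto $C[p^n]$. Let $\psi:X\to\gen{w}$ be the homomorphism with $\zeta\psi=\lambda$. Since $w\in p^nX$, one has $\psi^2=0$. Also $\chi\psi=0$, and $\psi$ vanishes on $X^1+P$. So $\sigma=\id+\psi$ proves the claim.

Consider the maps $\tau\upharpoonright P$, where $\tau\in\Gamma$, $P$ is a finite subgroup, and $\eta\tau=\eta'$ on $P$. The claim, applied to $\eta\tau$ and $\eta'$, extends such a map to any larger finite subgroup. Exchanging $\eta$ and $\eta'$ does the same for its inverse. A back-and-forth argument now gives an automorphism $\tau$ of $(X,\chi)$ with $\eta\tau=\eta'$. Then $(x,t)\mapsto(\tau(x),t)$ maps $X(\eta',q)$ isomorphically onto $X(\eta,q)$.
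\end{proof}

\section{Copies and Coinfinite Sets}\label{copies}

The groups $G_W$ needed for Fact \ref{hardness} will all come from one finite injury scheme. Fix an infinite computable labelled $p$-group $(X,\chi)$ with domain $\omega$, and a c.e.\ set $W$ with enumeration $(W_s : s\in\omega)$.

\begin{definition}\label{scheme}
The scheme builds increasing sequences of finite groups $B_s$ and $X_s\le X$, together with isomorphisms $f_s:B_s\to X_s$. It begins with the trivial groups. The domain of each $B_s$ is an initial segment of $\omega$.

Natural numbers will be called \emph{positions}. At stage $s$, position $3n$ is \emph{lowering}. Positions $3n+1$ and $3n+2$ are lowering if $n\in W_s$, and are \emph{covering} otherwise. Let $P_0=0$, and scan the positions $i=0,1,\dots,s$ in order. Suppose the subgroup $P_i\le B_s$ has been defined, and let $Q_i=f_s(P_i)$.

(i) If $i$ is lowering, let $b_i$ be the least element of $B_s\setminus P_i$ with $pb_i\in P_i$.

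(ii) If $i$ is covering, select $x_i\in X\setminus Q_i$ with $px_i\in Q_i$, and let $b_i=f_s^{-1}(x_i)$. Unless another rule is given, $x_i$ is the least such element.

\noindent If $b_i$ does not exist, the scan ends. Otherwise let $P_{i+1}=P_i+\gen{b_i}$. Each application of the scheme may specify a test for position $i$. If there is no test, or if it is passed, the scan goes on. If it fails, position $i$ \emph{moves}: Lemma \ref{move} is applied to $f_s$, $P_i$, and a specified $t\in P_{i+1}\setminus P_i$ to give $f'$, and the scan ends. If no position moves, let $f'=f_s$.

Finally, let $X_{s+1}$ be generated by $X_s$, $f'(B_s)$, and the element $s$ of $X$. Add elements to $B_s$ so as to extend $f'$ to an isomorphism $f_{s+1}:B_{s+1}\to X_{s+1}$.
\end{definition}

Let $B=\bigcup_sB_s$. Since $\chi f_{s+1}$ extends $\chi f_s$, their union is a labelling of $B$. Thus $B$ is an infinite labelled $p$-group, computable uniformly in $W$. Write $f(u)$ for the eventual value of $f_s(u)$ when there is one. For large $s$, the height of such a $u$ in $B_s$ equals the height of $f(u)$ in $X_s$. Hence
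$$u\in B^1\Leftrightarrow f(u)\in X^1.\eqno(\star)$$

Position $i$ \emph{settles} if $P_{i+1}$ and $f_s\upharpoonright P_{i+1}$ are eventually defined and constant, and $i$ eventually does not move. From now on, the subgroups attached to settled positions have their final values.

\begin{fact}\label{settling}
Suppose the positions below $i$ settle, $i$ moves only finitely often, and $x_i$ is eventually constant if $i$ is eventually covering. Then $i$ settles.

If all positions settle, then $B=\bigcup_iP_i$ and $f:B\to X$ is an embedding of labelled groups. If in addition $W$ is coinfinite and the positions $3n+1$ use the default rule, then $f$ is onto.
\end{fact}

\begin{proof}
The type of $i$ changes at most once. If $i$ is lowering, then $b_i$ is eventually defined and constant. If $i$ is covering, then eventually $x_i\in X_s$. A move by a later position does not change $f_s$ on $P_{i+1}$. This proves the first statement.

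If $B\neq\bigcup_iP_i$, there is $b$ outside this union with $pb$ inside it. Then all large lowering positions add distinct elements smaller than $b$, which is impossible. The same argument at the covering positions $3n+1$ shows that $f$ is onto.
\end{proof}

Let $V\le V'$ be subgroups of $B_s$ with $[V':V]=p$. The \emph{leader} of $V'\setminus V$ is the least among its elements of maximal height in $B_s$. Fix $V$ and $V'$ and let $s$ grow. If $V'\setminus V$ is disjoint from $B^1$, then the leader is eventually constant. Otherwise the leader eventually belongs to $B^1$, and any two elements $t,t'$ of $(V'\setminus V)\cap B^1$ satisfy
$$t'=kt+u\quad\text{for some $k$ prime to $p$ and some $u\in V\cap B^1$}.\eqno(\star\star)$$
Leaders in $X_s$ are defined in the same way and have the same properties.

\begin{definition}
Let $q\in\{p,p^2,\dots,\infty\}$, and let $\eta$ be a computable dense character vanishing on $X^1[q]$. The \emph{$(\eta,q)$-test} at position $i$ is passed if $P_{i+1}[q]=P_i[q]$, or if the leader $t$ of $P_{i+1}[q]\setminus P_i[q]$ satisfies $\eta f_s(t)\neq0$. When it fails, the move uses $\eta$, the leader $t$, and $j=1/p$.
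\end{definition}

\begin{lemma}\label{lowering}
Suppose the positions below $i$ settle, and $i$ is eventually a lowering position using the $(\eta,q)$-test. Then $i$ settles, and $P_{i+1}[q]\cap B^1\subseteq P_i$.
\end{lemma}

\begin{proof}
The groups $V=P_i[q]$ and $V'=P_{i+1}[q]$ are eventually constant. One may assume $V\ne V'$. If $V'\setminus V$ is disjoint from $B^1$, the leader is eventually constant, and after that $i$ moves at most once.

Suppose $V'\setminus V$ meets $B^1$. By $(\star)$, $\eta f$ vanishes on $V\cap B^1$. By $(\star\star)$, at each late stage $\eta f_s$ is either zero on all of $(V'\setminus V)\cap B^1$ or nowhere zero on it. So again $i$ moves at most once more, and it settles. Now some $t\in V'\cap B^1$ has $\eta f(t)\neq0$. But $f(t)\in X^1[q]$ by $(\star)$. This is a contradiction.
\end{proof}

The first application is the simpler one, since no extension is involved. It is needed only for Theorem \ref{dimension}.

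\begin{proposition}\label{finite rank case}
Let $G$ be a computable group of finite torsion-free rank, with $p$-part $D$. Suppose every $S_n(D)$ is infinite, and $D^1$ is infinite and has finite rank. Then $G$ has infinite computable dimension.
\end{proposition}

\begin{proof}
Write $D^1=E\oplus N$, where $E\cong C^k$ is the divisible part of $D$, $k\geq1$, and $N$ is finite. The number $k$ depends only on the isomorphism type of $G$. Indeed, if $F$ and $F'$ are generated by bases and $mF\subseteq F'$ with $m\geq 1$, then multiplication by $m$ induces a homomorphism $G/F\to G/F'$ with bounded kernel. Such a map preserves the rank of a divisible $p$-subgroup, and the situation is symmetric.

Run the scheme with $X=D$ and no tests at covering positions. There are two cases.

Case 1: Some computable dense character $\eta$ vanishes on $D^1$. Use the $(\eta,\infty)$-test at lowering positions. By Lemma \ref{lowering}, all positions settle, and $B^1$ is finite if $W$ is cofinite.

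Case 2: There is no such character. Uniformly in a finite subgroup $Q\le D$, one can compute a dense character $\zeta_Q$ vanishing on $Q+N$. To do so, define it on an increasing sequence of finite subgroups, and at step $n$ give the value $1/p$ to an element of $S_n(D)$ outside the current domain. By the case assumption, $\zeta_Q(E)\neq0$.

At a lowering position $i$, let $i_0$ be least such that all positions from $i_0$ to $i$ are lowering, and let $\zeta=\zeta_{Q_{i_0}}$. Test whether $\zeta f_s(b_i)=0$. The preceding tests ensure that $\zeta$ vanishes on $Q_i$, so $\zeta f_s(b_i)\in C[p]$. If the test fails, move with $\zeta$, $t=b_i$, and $j=-\zeta f_s(b_i)$. Once the earlier positions have settled and $b_i$ is final, at most one move is needed. So all positions settle. If $W$ is cofinite, then $f(B)$ lies in the kernel of a single $\zeta_Q$. The divisible part of $B$ is then mapped onto a proper divisible subgroup of $E$.

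In both cases $B\cong D$ if $W$ is coinfinite, and the divisible part of $B$ has rank less than $k$ if $W$ is cofinite. Assemble $G_W$ from $B$ and the other parts of $G$, and apply Fact \ref{hardness}.
\end{proof}

In the second application, a computable character is built on $B$ as well. It cannot be made to correspond to $\eta$ under $f$. It will correspond to $\eta$ just enough for Lemma \ref{same extension} to apply.

\begin{proposition}\label{main construction}
Let $X$ be a computable labelled $p$-group, let $q=p^k$ with $k\geq 1$, and let $\eta$ be a computable dense character vanishing on $X^1[q]$. Uniformly in a c.e.\ set $W$, one can build a computable labelled $p$-group $B$ and a computable character $\eta'$ of $B$ such that:

(1) If $W$ is coinfinite, then $B(\eta',q)\cong X(\eta,q)$.

(2) If $W$ is cofinite, then $B^1[q]$ is finite.
\end{proposition}

\begin{proof}
Run the scheme. At the end of stage $s$, extend $\eta'$ from $B_s$ to $B_{s+1}$, subject only to one condition stated below. Let
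$$\varepsilon_s=\eta'f_s^{-1}-\eta,$$
which is a character of $X_s$. Lowering positions use the $(\eta,q)$-test. A covering position $i$ singles out an element $z\in Q_{i+1}\setminus Q_i$, where $Q_{i+1}=Q_i+\gen{x_i}$, as follows.

(a) If $i=3n+1$, then $x_i$ is given by the default rule, and $z$ is the leader of $Q_{i+1}[q]\setminus Q_i[q]$ in $X_s$. If this set is empty, there is no test.

(b) If $i=3n+2$, let $m\ge n$ be least such that $\varepsilon_s$ vanishes on $Q_i[q]\cap p^mX_s$. Let $x_i$ be the first element outside $Q_i$ in a fixed uniform enumeration of $Y_m(\eta)$. Let $z=x_i$.

\noindent The test fails exactly when $\varepsilon_s(z)$ has order $p$. In that case, move with $\eta$, $t=f_s^{-1}(z)$, and $j=1/p$. By Lemma \ref{move}, $z\notin f'(B_s)$. So $t'=f_{s+1}^{-1}(z)$ is a new element, and $pt'=pt$. The condition on the extension of $\eta'$ is that $\eta'(t')=\eta(z)$. This is possible since $\eta'(pt)-p\eta(z)=p\varepsilon_s(z)=0$. The effect of the move is therefore that $\varepsilon_{s+1}(z)=0$.

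Note that $\varepsilon_s\upharpoonright Q_i$ changes only if $f_s^{-1}\upharpoonright Q_i$ changes. Write $\varepsilon$ for the limit.

Claim: Each position $i$ settles, and $\varepsilon$ vanishes on $Q_{i+1}[q]\cap X^1$.

The proof is by induction. Suppose the positions below $i$ settle and $\varepsilon$ vanishes on $Q_i[q]\cap X^1$. Consider only stages after the earlier positions have settled and the type of $i$ is final.

If $i$ is lowering, then it settles by Lemma \ref{lowering}. By that lemma and $(\star)$, one has $Q_{i+1}[q]\cap X^1=Q_i[q]\cap X^1$.

Suppose $i=3n+1$ is covering. The groups $V=Q_i[q]$ and $V'=Q_{i+1}[q]$ are constant, and one may assume $V\ne V'$. If $V'\setminus V$ is disjoint from $X^1$, then $z$ is eventually constant. After that $i$ moves at most once, and there is nothing more to prove. Otherwise $z$ eventually belongs to $Z=(V'\setminus V)\cap X^1$. Each $z'\in Z$ has $pz'\in V\cap X^1$, so $p\varepsilon_s(z')=0$. By $(\star\star)$ for $X$ and the induction hypothesis, $\varepsilon_s$ is either zero on all of $Z$ or nowhere zero on $Z$. So after at most one more move, $\varepsilon_s$ vanishes on $Z$ permanently.

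Suppose $i=3n+2$ is covering. The finitely many elements of $Q_i[q]$ on which $\varepsilon$ is nonzero have finite height in $X$. So $m$ and $x_i$ are eventually constant, and for the final $m$ the character $\varepsilon$ vanishes on $Q_i[q]\cap p^mX$. Since $px_i=0$, after at most one more move $\varepsilon_s(x_i)=0$ permanently. An element of $Q_{i+1}[q]\cap X^1$ has the form $lx_i+u$ with $l\in\bbZ$ and $u\in Q_i[q]$. As $x_i\in p^mX$, also $u\in p^mX$. So $\varepsilon(lx_i+u)=0$. This proves the claim.

Suppose $W$ is coinfinite. By Fact \ref{settling}, $f$ is an isomorphism of labelled groups. By the claim, $\eta'f^{-1}$ agrees with $\eta$ on $X^1[q]$, and so it vanishes there. For each $n\notin W$, the final element $x_{3n+2}$ lies in $S_n(X)$ and satisfies $\eta'f^{-1}(x_{3n+2})=\eta(x_{3n+2})\neq0$. Hence $\eta'f^{-1}$ is dense. Lemma \ref{same extension} gives
$$B(\eta',q)\cong X(\eta'f^{-1},q)\cong X(\eta,q).$$

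Suppose $W$ is cofinite. Then all positions from some $i_0$ on are eventually lowering. Since $B=\bigcup_iP_i$, Lemma \ref{lowering} gives $B^1[q]\subseteq P_{i_0}$.
\end{proof}

\section{Main Results}\label{main results}

\begin{theorem}\label{ulm bound}
If $G$ is a computable abelian group of finite computable dimension, then for each prime $p$, the group $p^\omega T_p(G)$ is divisible or has finite rank. In particular, $T_p(G)$ has Ulm length less than $\omega+\omega$.
\end{theorem}

\begin{proof}
By Fact \ref{goncharov}, $G$ has finite torsion-free rank. Let $T=T_p(G)$. Suppose that $T^1$ is not divisible and $T^1[p]$ is infinite. A $p$-group which is not divisible has a nonzero finite cyclic direct summand. Let $K=\gen{c}$ be such a summand of $T^1$, and let $q$ be its order.

First, the basis of $G$ will be chosen so that $K$ is a direct summand of $D^1$, where $D$ is the $p$-part. Begin with any basis, and let $M$ be the completion of its $p$-part. Since $T^1$ is the torsion subgroup of $M^1$, the finite group $K$ is pure in $M^1$. Hence there is a retraction $\rho:M^1\to K$. By the elementary divisor theorem for the submodule $M^1\cap L$ of $L\cong\bbZ_p^r$, there is $a\in\omega$ with $M^1\cap p^aL\subseteq qM^1$. Multiply the basis by $p^a$. The underlying group of the new $p$-part is $D=M/p^aL$. By Fact \ref{nice}, $D^1\cong M^1/(M^1\cap p^aL)$. Since $\rho$ vanishes on $qM^1$, it induces a retraction of $D^1$ onto $K$. Write $D^1=K\oplus H$.

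Let $X=D/K$ with the induced labelling. Choose a computable character $\theta$ of $D$ which is injective on $K$, and define $\eta(d+K)=q\theta(d)$. The map $d\mapsto(d+K,\theta(d))$ is an isomorphism of labelled groups from $D$ onto $X(\eta,q)$.

As $K\subseteq D^1$, one has $X^1=D^1/K$. So each element of $X^1[q]$ is represented by some $d\in H[q]$, and $\eta(d+K)=\theta(qd)=0$. Given $n$, choose $u\in T$ with $p^{n+1}u=c$. Then $p^nu+K\in S_n(X)$, and
$$\eta(p^nu+K)=(q/p)\,\theta(c)\neq0.$$
Thus $\eta$ is a computable dense character vanishing on $X^1[q]$.

Apply Proposition \ref{main construction}, and assemble $G_W$ from $B(\eta',q)$ and the other parts of $G$. If $W$ is coinfinite, then $G_W\cong G$. If $W$ is cofinite, then $p^\omega T_p(G_W)$ maps into $B^1$ with finite kernel. So it has finite rank, and $G_W\not\cong G$. By Fact \ref{hardness}, $G$ has infinite computable dimension, contrary to the hypothesis.

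In either of the remaining cases $T^1$ is the direct sum of a finite group and a divisible group. This gives the bound on the Ulm length.
\end{proof}

Let $\CK$ be the class of countable groups $G$ of finite torsion-free rank such that each $p^\omega T_p(G)$ is divisible or has finite rank.

\begin{theorem}\label{uniform bound}
Every computable abelian group of finite computable dimension is relatively $\Delta^0_5$-categorical.
\end{theorem}

\begin{proof}
Such a group $G$ belongs to $\CK$ by Fact \ref{goncharov} and Theorem \ref{ulm bound}. Let $G'$ be any copy. Fix bases of $G$ and $G'$ which correspond under some isomorphism. For each $p$, the map between the zero subgroups of the two $p$-parts is then good. By Lemma \ref{good is arithmetical}, the fourth jump of $G'$ decides which maps are good, uniformly in $p$. By Fact \ref{extension}, it can carry out the back-and-forth construction of an isomorphism between the $p$-parts, again uniformly in $p$. These isomorphisms assemble to an isomorphism from $G$ to $G'$.
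\end{proof}

\begin{corollary}\label{index set}
The set of indices of computably categorical abelian groups is $\Pi^0_6$.
\end{corollary}

\begin{proof}
Having finite torsion-free rank is $\Sigma^0_3$. Membership of an element in $p^\omega T_p(G)$ is $\Pi^0_2$. So divisibility of this group is $\Pi^0_4$, and having finite rank is $\Sigma^0_4$. Hence $G\in\CK$ is $\Pi^0_5$.

Let $G,G'\in\CK$. By Ulm's theorem, $T_p(G)\cong T_p(G')$ if and only if the two groups have the same Ulm invariants at finite levels, and the spaces $(p^{\omega+k}T_p(G))[p]$ and $(p^{\omega+k}T_p(G'))[p]$ have the same dimension for each $k\in\omega$. The statement that one of these numbers is at least $m$ is $\Sigma^0_3$, so the condition is $\Pi^0_4$. By Fact \ref{extension}, $G\cong G'$ if and only if there are bases of the same length such that, for all $p$, one has $T_p(G)\cong T_p(G')$ and the zero map is good. By Lemma \ref{good is arithmetical}, isomorphism on $\CK$ is therefore $\Sigma^0_5$.

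By Theorem \ref{ulm bound}, $G$ is computably categorical if and only if $G\in\CK$ and every computable $G'\in\CK$ isomorphic to $G$ is computably isomorphic to $G$. This is $\Pi^0_6$.
\end{proof}

The last proof switches between copies in the manner of Goncharov's proof of Fact \ref{goncharov}(2). Here the switching is done separately at each prime.

\begin{theorem}\label{dimension}
Let $G$ be a computable abelian group. Suppose that for no prime $p$ is $T_p(G)$ the direct sum of $\bbZ(p^\infty)^{(\omega)}$ and an unbounded direct sum of cyclic groups. Then $G$ has computable dimension $1$ or $\omega$. In particular, this holds if $G$ is reduced.
\end{theorem}

\begin{proof}
Suppose $G$ has finite computable dimension $k\ge2$. Then $G$ is infinite and has finite torsion-free rank. Fix a basis.

Claim: Every $p$-part $D$ of $G$ satisfies the hypothesis of Lemma \ref{limit categorical}.

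Let $T=T_p(G)$, and suppose that the sequence $S_n(D)$ is not eventually constant. Then every $S_n(D)$ is infinite, and the reduced part of $T$ is unbounded. If $T^1$ had infinite rank, it would be divisible by Theorem \ref{ulm bound}. The reduced part of $T$ would then be a direct sum of cyclic groups by Pr\"ufer's theorem, and $T$ would have the excluded form. So $T^1$ has finite rank. By Fact \ref{nice}, so does $D^1$. By Proposition \ref{finite rank case}, $D^1$ is finite. This proves the claim.

Let $A_1,\dots,A_k$ represent the computable copies of $G$ up to computable isomorphism. Choose bases in them which correspond to the basis of $G$ under isomorphisms, and let $D_{i,p}$ be the $p$-part of $A_i$. For each $i$, fix $i^*\in\{1,\dots,k\}$ different from $i$.

A computable group $B$ will be assembled from a uniformly computable sequence $(B_p)$. By the recursion theorem, an index for $B$ may be used in its construction. For $n=\langle i,e\rangle$, the statement that the $e$th partial computable function is an isomorphism from $A_i$ onto $B$ is $\Pi^0_2$. So there are uniformly c.e.\ sets $U_n$ such that $U_n=\omega$ if this statement is true, and $U_n$ is finite otherwise.

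At stage $s$, the prime $p$ is \emph{claimed} by the least $n=\langle i,e\rangle\le p$ such that $p$ has been enumerated into $U_n$. Its \emph{target} is then $D_{i^*,p}$. If there is no such $n$, its target is $D_{1,p}$. Maintain a label-preserving embedding of the current finite part of $B_p$ into the target. At each stage, enlarge $B_p$ and extend the embedding so that its range contains the elements of the target enumerated so far. Whenever the claim on $p$ changes, first search for a label-preserving embedding of the current finite part into the new target. One exists since all the targets are isomorphic.

The claim on each prime changes finitely often. So $B_p\cong D_{1,p}$ for every $p$, and $B\cong G$. Hence $B$ is computably isomorphic to some $A_i$, and there is a least $n=\langle i,e\rangle$ with $U_n=\omega$. All but finitely many primes $p$ are at least $n$ and belong to no $U_{n'}$ with $n'<n$. For such a $p$, one can compute a stage at which $n$ claims $p$, and the embedding is only extended from then on. This gives computable isomorphisms $B_p\to D_{i^*,p}$, uniformly for these primes. For the finitely many other primes, Lemma \ref{limit categorical} gives $\Delta^0_2$ isomorphisms.

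Thus $B$ is $\Delta^0_2$-isomorphic to $A_{i^*}$ and computably isomorphic to $A_i$. So $A_i$ and $A_{i^*}$ are $\Delta^0_2$-isomorphic but not computably isomorphic. By Fact \ref{goncharov}, $G$ has infinite computable dimension, which is a contradiction.
\end{proof}

\end{document}
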